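\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\pf}{\noindent\textbf{Proof:}\\}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Loss and recovery of Gibbsianness for planar rotors:\\ the sharp temperature threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We let the plane rotor model on $\Z^d$, $d\geq 2$, evolve under independent Brownian motions on the circle, starting from a translation-invariant Gibbs measure $\nu$ at inverse temperature $\beta$. Let $\beta_c$ be the threshold for exponential decay of correlations, which for $d=2$ is the Kosterlitz-Thouless point. We prove that the evolved measure $\nu^t$ is non-Gibbsian at all large times if $\beta\geq\beta_c$, and Gibbsian at all large times if $\beta<\beta_c$. For $\beta$ slightly below $\beta_c$ the Gibbs property is lost and later recovered. Moreover, $\nu^t$ is always Gibbsian for $t<1/(4d\beta)$, while at low temperatures it is non-Gibbsian for every $t\geq(1+o(1))/(4d\beta)$.
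\end{abstract}

\section{Introduction}

A Gibbs measure which is heated up need not remain Gibbsian. For Ising spins this was found in \cite{vEntFerHolRed02}: a low-temperature phase in zero field, subjected to independent spin flips, is Gibbsian at small times and non-Gibbsian at all large times. Loss without recovery for unbounded spins was established in \cite{KueRed06}. In both cases one conditions on a special configuration at time $t$ and exhibits a phase transition for the spins at time $0$.

For planar rotors the question was taken up by van Enter and Ruszel \cite{vEntRus09}. Their main result is that in $d=2$, at sufficiently low temperature, the Gibbs property fails during some time interval. They also indicate that in $d=3$, where the initial measure has long-range order at low temperature, it fails at all large times. External fields were treated in \cite{vEntRus08, vEntKueOpoRus10}. Short-time conservation was proved in \cite{vEntRus09} and by K\"ulske and Opoku \cite{KueOpo08}, whose explicit bound on the time is exponentially small in $\beta$.

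\medskip

What happens in two dimensions at later times? The conditioning acts as a field of strength $e^{-t/2}$, and the method of \cite{vEntRus09} requires a lower temperature as this field gets weaker. The related results on order induced by random fields \cite{CraRus21} have a similar restriction. At fixed temperature there is no long-range order to perturb around, and the review \cite{vEntRedVer08} leaves open the possibility that the Gibbs property is recovered. We know of no later work deciding this.

\medskip

In this paper we determine the large-time behaviour at every temperature and in every dimension $d\geq2$.
\begin{enumerate}
\item If $\beta\geq\beta_c$, then $\nu^t$ is non-Gibbsian for all $t\geq T$, where $T$ depends only on $d$ (Theorem \ref{thm:loss}). If $\beta<\beta_c$, then $\nu^t$ is Gibbsian for all large $t$ (Theorem \ref{thm:large}).
\item The loss at a time $t\geq T$ persists for $\beta\geq\beta_c-c_0e^{-t}$. So just above the critical temperature the Gibbs property is lost and then recovered, without any external field.
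\item $\nu^t$ is Gibbsian for $t<1/(4d\beta)$ (Theorem \ref{thm:small}). For every $\e>0$ and $\beta$ large enough it is non-Gibbsian for all $t\geq(1+\e)/(4d\beta)$ (Theorem \ref{thm:low}).
\end{enumerate}

As in \cite{vEntRus09}, we condition on spins pointing up or down and break the remaining left-right symmetry. The new step is to average over a family of such conditionings. Each of them is frustrated, but their average is a ferromagnet with a weak easy axis. If the average is ordered, then so is one member of the family. It remains to show that an arbitrarily weak easy axis orders the model as soon as $\beta\geq\beta_c$. At low temperatures, order in anisotropic rotor models is classical, see \cite{KunPfiVui76}. To reach $\beta_c$ we combine the monotone cluster representation of Chayes \cite{Cha98} with the decision-tree method of Duminil-Copin, Raoufi and Tassion \cite{DumRaoTas19}, and with a comparison of derivatives in the spirit of \cite{AizGri91}. Decision trees which reveal an edge only after its endpoints were used for real-valued spins by Panagiotis and Veitch \cite{PanVei26}.

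Section 2 contains the definitions and two criteria. Conservation is treated in Section 3 and loss in Section 4. Theorem \ref{thm:large}, and no other theorem, relies on a recent preprint of D'Alimonte and Lammers \cite{DAlLam26}.

\section{General framework}

Spins take values in $\mathbb{R}/2\pi\Z$, with the normalized Haar measure as reference measure. Throughout, $d\geq2$ and $\nu$ is any translation-invariant Gibbs measure for the formal Hamiltonian
\[
-\beta\sum_{i\sim j}\cos(x_i-x_j).
\]
Let $\Lambda_n=[-n,n]^d\cap\Z^d$. We define $\beta_c$ as the supremum of the $\beta$ for which the expectation of $\cos x_0$ in $\Lambda_n$, with boundary condition $x\equiv0$, decays exponentially in $n$. One has $0<\beta_c<\infty$, and for $d=2$ this is the Kosterlitz-Thouless point \cite{FroSpe81, vEngLis23}.

Each spin performs an independent Brownian motion with variance $t$ at time $t$. We write $x$ for the configuration at time $0$, $y$ for the one at time $t$, and $\nu^t$ for the law of $y$. With $q=e^{-t/2}$, the transition density is
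\begin{align}
p_t(\theta)&=\sqrt{2\pi/t}\,\sum_{n\in\Z}e^{-(\theta+2\pi n)^2/2t}=1+2\sum_{n\geq1}q^{n^2}\cos n\theta \label{kernel}\\
&=\prod_{n\geq1}(1-q^{2n})(1+2q^{2n-1}\cos\theta+q^{4n-2}), \label{jacobi}
\end{align}
by Poisson summation and Jacobi's triple product. Put $V=-\log p_t$. By \eqref{jacobi}, $V'(\theta)$ has the sign of $\sin\theta$ and vanishes only at $0$ and $\pi$.

We call $\nu^t$ a \textbf{Gibbs measure} if its single-site conditional densities have a continuous and strictly positive version. This is equivalent to the existence of an absolutely summable interaction, see \cite{Koz74, Geo88} and Proposition 2.1 of \cite{vEntRus09}. The density of $y_\Lambda$ under $\nu^t$ is
\[
Z_\Lambda(y)=\nu\Big(\prod_{i\in\Lambda}p_t(x_i-y_i)\Big),
\]
and $\nu(\cdot\,|y_\Lambda)$ is $\nu$ reweighted by the same product.

\begin{propo}\label{prop:gibbs}
The measure $\nu^t$ is Gibbs if and only if $R_\Lambda=Z_\Lambda/Z_{\Lambda\setminus\{0\}}$ converges uniformly in $y$ as $\Lambda\uparrow\Z^d$.
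\end{propo}
\pf
$R_\Lambda$ is the conditional density of $y_0$ given $y_{\Lambda\setminus\{0\}}$. It is continuous and at least $\min p_t$. By martingale convergence, a uniform limit is a continuous positive version of the full conditional density. Conversely, if $\gamma$ is such a version, then $R_\Lambda(y)$ is almost surely an average of $\gamma$ over configurations which agree with $y$ on $\Lambda$. As $\gamma$ is uniformly continuous, $\|R_\Lambda-\gamma\|_\infty\to0$.
\eop

We will use this together with the identity
\begin{equation}\label{inverse}
1/R_\Lambda(y)=\nu\big(1/p_t(x_0-y_0)\,\big|\,y_\Lambda\big).
\end{equation}

For a cube $\Lambda$, let $\langle\cdot\rangle^\#_{\Lambda,y}$ be the rotor measure in $\Lambda$ reweighted by $\prod_{i\in\Lambda}p_t(x_i-y_i)$. Here $\#=+$ stands for the boundary condition $x\equiv\pi/2$ and $\#=\mathrm{per}$ for periodic boundary conditions. We write
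\[
\sin x_i=\sigma_ia_i,\qquad\cos x_i=\tau_ib_i,
\]
with $\sigma_i,\tau_i=\pm1$ and $a_i,b_i\in[0,1]$. The next proposition says that order in the signs $\sigma$ is incompatible with the Gibbs property, even if the conditioning depends on the volume.

\begin{propo}\label{prop:order}
If $\nu^t$ is Gibbs, then for $\#\in\{+,\mathrm{per}\}$
\[
\sup_{y\in\{0,\pi\}^\Lambda}\Big\langle\Big(\frac1{|\Lambda|}\sum_{i\in\Lambda}\sigma_i\Big)^2\Big\rangle^\#_{\Lambda,y}\longrightarrow0
\]
as the side of the cube $\Lambda$ tends to infinity.
\end{propo}
\pf
Constants may depend on $\beta$ and $t$, and all estimates are uniform in $y$. The functions $\log R_\Lambda$ converge uniformly, and their second derivatives in $y_0$ are bounded by $\|V''\|_\infty+\|V'\|_\infty^2$. By the interpolation inequality $\|u'\|_\infty^2\leq4\|u\|_\infty\|u''\|_\infty$, the derivatives $\partial_{y_0}\log Z_\Lambda=\partial_{y_0}\log R_\Lambda$ converge uniformly to a continuous function $G$. Let $m(\delta)$ be the largest change of $G$ when every angle moves by at most $2\delta$. Then $m(\delta)\to0$ as $\delta\to0$.

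Take $y\in\{0,\pi\}^\Lambda$, put $v_i=\cos y_i$, and let $\Psi(s)=\log Z_\Lambda(y+sv)$. By translation invariance, every term of $\Psi'(s)=\sum_iv_i\partial_{y_i}\log Z_\Lambda(y+sv)$ with $i$ far from the boundary is close to $v_i$ times a translate of $G$. Hence, for fixed $\delta>0$,
\[
|\Psi(\delta)+\Psi(-\delta)-2\Psi(0)|\leq\big(\delta m(\delta)+o(1)\big)|\Lambda|.
\]
Replacing $\nu$ by the rotor measure in $\Lambda$ with free, $+$ or periodic boundary conditions changes $\Psi$ by $o(|\Lambda|)$. For free boundary conditions the map $x\mapsto-x$ shows that $\Psi$ is even. So for each of these boundary conditions
\[
\Psi(\pm\delta)-\Psi(0)\leq\big(\delta m(\delta)+o(1)\big)|\Lambda|.
\]
Let $\psi_i=v_iV'(x_i-y_i)$. A Taylor expansion of $V$ turns the last bound into
\[
\Big\langle\exp\Big(\pm\delta\sum_i\psi_i\Big)\Big\rangle^\#_{\Lambda,y}\leq\exp\Big(\big(\delta m(\delta)+C\delta^2+o(1)\big)|\Lambda|\Big).
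\]
We apply Jensen's inequality and let first $|\Lambda|\to\infty$ and then $\delta\to0$. It follows that the bounded variable $|\Lambda|^{-1}\sum_i\psi_i$ tends to $0$ in $L^1$, hence in $L^2$.

Now $\psi_i=\sigma_i|\psi_i|$, and $|\psi_i|$ is a function of $\cos x_i$. Given all cosines, the $\sigma_i$ form a ferromagnetic Ising model with nonnegative boundary field, so their conditional correlations are nonnegative. Thus for $\kappa>0$
\[
\langle\psi_i\psi_j\rangle\geq\kappa^2\Big(\langle\sigma_i\sigma_j\rangle-2\max_k\big\langle\mathbf{1}\{|\psi_k|<\kappa\}\big\rangle\Big).
\]
The single-site densities are uniformly bounded, so the maximum tends to $0$ with $\kappa$. Summing over $i$ and $j$ finishes the proof.
\eop

\section{Conservation of Gibbsianness}

\subsection{Small times}

\begin{Theorem}\label{thm:small}
If $0<t<1/(4d\beta)$, then $\nu^t$ is Gibbs.
\end{Theorem}
\pf
We lift the conditioned model to the real line, where it is convex. Fix $y$ and a boundary condition outside $\Lambda_n$. By \eqref{kernel}, the conditioned measure in $\Lambda_n$ is the image under $x_i=y_i+u_i$ of the Gibbs measure on $\mathbb{R}^{\Lambda_n}$ with Hamiltonian
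\[
\sum_i\frac{u_i^2}{2t}-\beta\sum_{i\sim j}\cos(x_i-x_j).
\]
Run the Langevin diffusions for two boundary conditions with the same noise and the same starting point. Their difference $w(s)$ satisfies
\[
\frac{d}{ds}|w_i|\leq-\Big(\frac1t-2d\beta\Big)|w_i|+\beta\sum_{j\sim i}|w_j|,
\]
where $|w_j|\leq\pi$ for $j\notin\Lambda_n$. By assumption $\varrho=2d\beta/(t^{-1}-2d\beta)<1$. The function $\pi\varrho^{\mathrm{dist}(i,\Lambda_n^c)}$ is a supersolution, so $|w_0(s)|\leq\pi\varrho^n$ for all $s$.

Letting $s\to\infty$, we see that the expectation of $1/p_t(x_0-y_0)$ depends on the boundary condition by at most $C\varrho^n$. For $\Lambda\supset\Lambda_n$ the right side of \eqref{inverse} is an average of such expectations. So it converges uniformly, and Proposition \ref{prop:gibbs} applies.
\eop

\subsection{Large times above the critical temperature}

\begin{Theorem}\label{thm:large}
For every $\beta<\beta_c$ there is $t_1(\beta)<\infty$ such that $\nu^t$ is Gibbs for all $t\geq t_1(\beta)$.
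\end{Theorem}
\pf
For $\beta<\beta_c$ there is no spontaneous magnetization, so $\nu$ is unique \cite{BriFonLan77}. D'Alimonte and Lammers \cite{DAlLam26} prove that it is an \emph{exponential factor of i.i.d.} This means that one can realize $x\sim\nu$ as a function of an i.i.d.\ field $\eta=(\eta_i)_{i\in\Z^d}$ with law $P$, and that there are connected random sets $L_i=L_i(\eta)\ni i$ with the following properties.
\begin{itemize}
\item For each $L$, the event $\{L_i=L\}$ and the value of $x_i$ on this event are determined by $\eta_L$.
\item $P(|L_i|\geq m)\leq Ce^{-cm}$, with $c,C>0$ depending on $\beta$.
\end{itemize}
We first show that the conditioning changes local probabilities only a little, by the local lemma argument of \cite{HaeSahSri11}. Then we compare two volumes by a swapping argument as in \cite{vdBer93}.

Let $\e=\max p_t/\min p_t-1$, which tends to $0$ as $t\to\infty$, and let $\delta=\min(c/4,1)$. Fix $y$, and let $P_\Lambda$ be $P$ reweighted by $\prod_{i\in\Lambda}p_t(x_i-y_i)$. We claim that for small $\e$ and every $F\geq0$ depending only on $\eta_\Gamma$,
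\begin{equation}\label{lll}
P_\Lambda(F)\leq e^{\delta|\Gamma|}P(F).
\end{equation}
The reweighting is proportional to $\prod_{i\in\Lambda}\prod_L(1-h_{i,L})$, where
\[
h_{i,L}=\Big(1-\frac{p_t(x_i-y_i)}{\max p_t}\Big)\mathbf{1}\{L_i=L\}\in[0,\e]
\]
depends only on $\eta_L$. By dominated convergence it suffices to prove \eqref{lll} for the measure $P^S$ which keeps only a finite family $S$ of these factors. We use induction on $|S|$.

If we drop all factors with $L\cap\Gamma\neq\emptyset$, the mean of $F$ becomes $P(F)$. Put them back one by one. Each step multiplies the mean by at most $(1-P^{S'}(h_{i,L}))^{-1}$, for some $S'\subsetneq S$. By induction, $P^{S'}(h_{i,L})\leq\e e^{\delta|L|}P(L_i=L)$. Summed over all $(i,L)$ such that $L$ contains a given site, these bounds give at most
\[
\e\sum_{m\geq1}(2m+1)^de^{\delta m}Ce^{-cm}\leq\delta/2
\]
when $\e$ is small. Since $(1-u)^{-1}\leq e^{2u}$ for $0\leq u\leq1/2$, the claim follows.

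\medskip

Next write $p_t(x_i-y_i)=(1+g_i)\min p_t$, with $0\leq g_i\leq\e$, and expand the product. Then $P_\Lambda$ is the marginal of a measure on pairs $(\eta,A)$, $A\subset\Lambda$, with weight $\prod_{i\in A}g_i$ relative to $P$. Given $\eta$, sites belong to $A$ independently with probability at most $\e$. Take independent samples $(\eta,A)$ and $(\eta',A')$ for two volumes $\Lambda,\Lambda'\supset\Lambda_n$. We call the sets $L_i(\eta)$, $i\in A\cup\{0\}$, and $L_i(\eta')$, $i\in A'\cup\{0\}$, \textbf{marked}. Let $\mathcal{C}$ be the union of the marked sets which are linked to the origin by a chain of successively intersecting marked sets.

Every marked set is contained in $\mathcal{C}$ or disjoint from it. For fixed $\Gamma\subset\Lambda_n$, exchanging the two samples on $\Gamma$ therefore preserves the event $\{\mathcal{C}=\Gamma\}$ and the weight on this event. It also exchanges the two values of $x_0$. Hence the laws of $x_0$ under $P_\Lambda$ and $P_{\Lambda'}$ differ in total variation by at most the probability that $\mathcal{C}\not\subset\Lambda_n$.

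On that event take a shortest chain $M_0,\dots,M_k$ of marked sets, attached to sites $i_0=0,i_1,\dots,i_k$, with $M_k\not\subset\Lambda_n$. Non-consecutive sets are disjoint, $i_j\neq0$ for $j\geq1$, and the sizes $m_j=|M_j|$ add up to at least $n$. Fix the sites, the sizes, and the sample to which each set belongs. Under $P\otimes P$, disjoint sets occur independently. Using the even and the odd $j$ separately and taking the geometric mean, such a chain of sets has probability at most $\prod_j(Ce^{-cm_j})^{1/2}$. By \eqref{lll}, a marked chain of this kind has probability at most
\[
\e^k\prod_{j=0}^kC^{1/2}e^{-cm_j/4}.
\]
Since $|i_j-i_{j-1}|\leq m_j+m_{j-1}$, the sites and samples can be chosen in at most $\prod_j(2\cdot5^dm_j^{2d})$ ways. Summing over sizes and over $k$ gives $e^{-cn/8}\sum_k\e^k(C')^{k+1}$. For small $\e$ this tends to $0$ uniformly in $y$. So \eqref{inverse} converges uniformly, and $\nu^t$ is Gibbs.
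\eop

\section{Loss of the Gibbs property for the plane rotor}

\subsection{Large times, up to and beyond the critical temperature}

The main theorem of this paper is the following.

\begin{Theorem}\label{thm:loss}
There are $T<\infty$ and $c_0>0$, depending only on $d$, such that $\nu^t$ is not Gibbs whenever $t\geq T$ and $\beta\geq\beta_c-c_0e^{-t}$. In particular, for $\beta\geq\beta_c$ the Gibbs property fails at all times $t\geq T$.
\end{Theorem}
\pf
The proof has three parts. We set up a monotone representation for anisotropic rotors. We use it to show that a weak easy axis produces order (Proposition \ref{prop:axis}). Finally we show that an average of conditioned models is at least as ordered as a model with an easy axis (Proposition \ref{prop:average}). In this proof all constants depend only on $d$.

Let $\Lambda$ be a cube and fix $x\equiv\pi/2$ outside it. For $\alpha>0$, $K_{ij}\geq0$ and $|\lambda|\leq1$, let $\mu$ be the measure with density proportional to
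\begin{equation}\label{aniso}
\exp\Big(\alpha\sum_{ij}\sin x_i\sin x_j+\sum_{ij}K_{ij}\cos x_i\cos x_j+\lambda\sum_{i\in\Lambda}\sin^2x_i\Big),
\end{equation}
where $ij$ runs over the edges meeting $\Lambda$. We write $\mu^{\beta,\lambda}_\Lambda$ when $\alpha=K_{ij}=\beta$.

Given $a$, the signs $\sigma$ and $\tau$ are independent Ising ferromagnets with couplings $\alpha a_ia_j$ and $K_{ij}b_ib_j$. We denote their expectations by $\langle\cdot\rangle_a$. Let $\omega$ be the Edwards-Sokal configuration of $\sigma$: given $x$, each edge $ij$ with $\sigma_i=\sigma_j$ is open independently with probability $1-e^{-2\alpha a_ia_j}$. Then
\[
\langle\sigma_i\rangle_a=\mu(i\leftrightarrow\Lambda^c\,|\,a).
\]
We regard $\xi=(a,\omega)$ as a family of variables indexed by sites and edges, with the coordinatewise order. A set $W$ of sites and edges is \textbf{admissible} if, with each edge, it contains those of its endpoints which lie in $\Lambda$. The following lemma is a conditional form of the inequality in \cite{Cha98}.

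\begin{Lemma}\label{lem:mono}
For admissible $W$, the law of $\xi$ given $\xi_W=z$ is positively associated and stochastically increasing in $z$.
\end{Lemma}
\pf
Relative to a product measure, the $a_i$ with $i\notin W$ have conditional density proportional to $Z^\sigma Z^\tau$. These are the two Ising partition functions, where in $Z^\sigma$ the closed edges of $W$ have coupling $0$ and the open ones coupling $\infty$. No edge of $W$ contains a site $i\in\Lambda\setminus W$, so
\[
\partial_{a_i}\log(Z^\sigma Z^\tau)=\alpha\sum_{j\sim i}a_j\langle\sigma_i\sigma_j\rangle-\frac{a_i}{b_i}\sum_{j\sim i}K_{ij}b_j\langle\tau_i\tau_j\rangle.
\]
By Griffiths' inequalities this increases with $z$ and with every $a_k$, $k\neq i$. The FKG and Holley inequalities give both assertions for $a$. Given $a$ and $z$, the remaining edges follow a random-cluster measure, which is associated and increasing in $a$ and $z$. The lemma follows by conditioning on $a$.
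\eop

Let $f$ be a bounded increasing function of $\xi$. By the lemma,
\begin{equation}\label{derivs}
\begin{aligned}
\partial_\lambda\mu(f)&=D(f):=\sum_{i\in\Lambda}\Cov(f,a_i^2)\geq0,\\
\partial_{K_{ij}}\mu(f)&=\Cov\big(f,b_ib_j\langle\tau_i\tau_j\rangle_a\big)\leq0.
\end{aligned}
\end{equation}
Also $\mu^{\beta,\lambda}_\Lambda(f)$ decreases as $\Lambda$ grows, because the measure in a smaller cube arises by conditioning all variables outside it to be maximal.

Suppose that $v\notin W$ and that $W$ and $W\cup\{v\}$ are admissible. Given $\xi_W$, let $\xi_v$ and $\xi_v'$ be independent copies of the variable at $v$, and let $F(u)=\mu(f\,|\,\xi_W,\xi_v=u)$. We define the \textbf{influence}
\[
\Inf_v(W)=\mathbb{E}\,|F(\xi_v)-F(\xi_v')|,
\]
where the expectation includes the average over $\xi_W$.

\begin{Lemma}\label{lem:inf}
Let $\alpha=K_{ij}=\beta\in[\beta_c/2,2\beta_c]$. If $v$ is a site $i\in\Lambda$, or an edge containing $i\in\Lambda$, then $\Inf_v(W)\leq C\,\Cov(f,a_i^2)$. Moreover, $\partial_\alpha\mu(f)\leq C_1D(f)$.
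\end{Lemma}
\pf
Let $\rho$ be the law of $|\sin\theta|$ for uniform $\theta$. For $i\notin W$, the law of $a_i$ given $\xi_W$ lies between $c\rho$ and $C\rho$. If $u,u'$ are independent with such a law and $F$ is increasing, then
\begin{equation}\label{onedim}
\mathbb{E}|F(u)-F(u')|\leq C\,\mathbb{E}\big[(F(u)-F(u'))(u^2-u'^2)\big].
\end{equation}
Indeed, both integrands are nonnegative, so we may take the law to be $\rho$. Both sides are additive on increasing functions, so we may take $F=\mathbf{1}_{(s,1]}$. Then \eqref{onedim} says that $\rho(u^2|u>s)-\rho(u^2|u\leq s)$ is bounded away from $0$. This holds because that function of $s$ is positive, continuous, and tends to $1/2$ at both ends. Hence
\[
\Inf_i(W)\leq C\,\mathbb{E}\,\Cov(f,a_i^2\,|\,\xi_W)\leq C\,\Cov(f,a_i^2).
\]
The last step uses the law of total covariance and Lemma \ref{lem:mono}, by which the conditional means of $f$ and $a_i^2$ are positively correlated.

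For an edge $e=ij$ the same step gives
\[
\Inf_e(W)=2\,\mathbb{E}\,\Cov(f,\omega_e\,|\,\xi_W)\leq2\,\mathbb{E}\,\Cov(f,\omega_e\,|\,a_i,a_j).
\]
Fix $a_j$. Given also $a_i=u$, let $p(u)$ be the probability that $e$ is open. Let $F_1(u)$ and $F_0(u)$ be the means of $f$ when $e$ is open and closed. Put $\Delta=F_1-F_0\geq0$ and $\phi=F_0+p\Delta$, so that $\phi(u)=\mu(f|a_i=u,a_j)$. We have
\[
p(u)=(1-e^{-2\beta ua_j})\,\mu(\sigma_i=\sigma_j\,|\,a_i=u,a_j),
\]
and the last factor is increasing in $u$ and at least $1/2$. So $p(u)\leq Ca_j$, and $p(u)-p(u')\geq c\,a_j(u-u')$ for $u'<u$. Since $F_0$ and $F_1$ are increasing,
\[
\phi(u)-\phi(u')\geq\big(p(u)-p(u')\big)\max\big(\Delta(u),\Delta(u')\big)\qquad(u'<u).
\]
For independent copies $u,u'$ of $a_i$ given $a_j$ we get
\[
\mathbb{E}|\phi(u)-\phi(u')|\geq c\,a_j\,\mathbb{E}\big[|u-u'|\Delta(u)\big]\geq c'a_j\,\mathbb{E}\Delta(u)\geq c''\,\mathbb{E}\big[p(1-p)\Delta\big].
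\]
As $p(1-p)\Delta=\Cov(f,\omega_e|a_i,a_j)$, averaging over $a_j$ yields $\Inf_e(W)\leq C\,\Inf_i(\{j\})$, which we have already bounded. (If $j\notin\Lambda$, then $a_j=1$ and $\{j\}$ is to be omitted.)

Finally, differentiating the joint density of $(a,\omega)$ gives
\[
\partial_\alpha\mu(f)=\sum_{e=ij}\Cov\Big(f,\ \frac{2a_ia_j\,\omega_e}{1-e^{-2\alpha a_ia_j}}-a_ia_j\Big).
\]
The second argument is a bounded function of $(a_j,a_i,\omega_e)$. Revealing these three variables in turn bounds the covariance by $C\big(\Inf_j(\emptyset)+\Inf_i(\{j\})+\Inf_e(\{i,j\})\big)$. This proves the last assertion.
\eop

The next lemma adapts Theorem 1.1 of \cite{DumRaoTas19}, and its proof, to our variables; compare also \cite{PanVei26}.

\begin{Lemma}\label{lem:osss}
Let $f$ be increasing with values in $\{0,1\}$. Consider an algorithm which determines $f$ by revealing variables one at a time, in such a way that the revealed set is always admissible. If $\delta_v$ is the probability that $v$ is revealed, then
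\[
2\,\mathrm{Var}(f)\leq\sum_v\delta_v\max_W\Inf_v(W).
\]
\end{Lemma}
\pf
Let the algorithm continue after it stops, so that it lists all variables in an admissible order $\mathbf{v}=(v_1,\dots,v_M)$. For a given order, let $\Phi_{\mathbf{v}}(u_1,\dots,u_M)$ be the configuration in which $\xi_{v_k}$ is the $u_k$-quantile of its conditional law given the preceding variables. By Lemma \ref{lem:mono}, $\Phi_{\mathbf{v}}$ is increasing. If at each step the next variable is chosen from the past and a fresh uniform number is used, the result has law $\mu$. The same holds for the conditional laws after any number of steps.

Take two independent sequences $U,U'$ of independent uniform numbers. Generate $X=\Phi_{\mathbf{v}}(U)$, with $\mathbf{v}$ chosen by the algorithm along $X$, and let $R$ be the step at which it stops. Define $Y^k$ by applying $\Phi_{\mathbf{v}}$ to the sequence which equals $U_l$ for $k<l\leq R$ and $U_l'$ otherwise. Then $f(Y^0)=f(X)$, and $Y^M$ has law $\mu$ and is independent of $U$. Thus
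\[
2\,\mathrm{Var}(f)=\mathbb{E}|f(Y^0)-f(Y^M)|\leq\sum_k\mathbb{E}\big[|f(Y^{k-1})-f(Y^k)|\,\mathbf{1}\{k\leq R\}\big].
\]
Condition on $U_1,\dots,U_{k-1}$. This determines whether $k\leq R$, as well as $W=\{v_1,\dots,v_{k-1}\}$ and $v=v_k$. Suppose $k\leq R$. The configurations $Y^{k-1}$ and $Y^k$ agree on $W$, where they have the marginal law of $\mu$. At $v$ they take two conditionally independent values, built from $U_k$ and $U_k'$. Afterwards they use the same order and the same fresh numbers. By monotonicity,
\[
|f(Y^{k-1})-f(Y^k)|=\mathrm{sgn}(U_k-U_k')\big(f(Y^{k-1})-f(Y^k)\big).
\]
Integrating over the later steps replaces $f$ by $F$, so the conditional expectation of this quantity is $\Inf_v(W)$. Summing over $k$ proves the lemma.
\eop

\begin{propo}\label{prop:axis}
There is $c_1\in(0,\beta_c/4]$ such that for all $\lambda\in(0,1]$ and $\beta\geq\beta_c-c_1\lambda$,
\[
\inf_\Lambda\,\min_{i\in\Lambda}\,\mu^{\beta,\lambda}_\Lambda(\sin x_i)>0.
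\]
\end{propo}
\pf
Let $c_1=\min(1/(4C_1),\beta_c/4)$. After a rotation by $\pi/2$ the anisotropy becomes $\frac\lambda2\cos2x_i$. So by Ginibre's inequality \cite{Gin70} the magnetization increases with $\beta$, and it suffices to treat $\beta=\beta_c-c_1\lambda$.

For $u\in[0,\lambda]$ consider the model with inverse temperature $\beta(u)=\beta_c+c_1(\lambda-2u)$ and anisotropy $u$. By \eqref{derivs} and Lemma \ref{lem:inf}, every increasing $f$ satisfies
\begin{equation}\label{path}
\frac{d}{du}\mu(f)\geq D(f)-2c_1\partial_\alpha\mu(f)\geq\tfrac12D(f).
\end{equation}
Let $\partial\Lambda_n=\{i:|i|_\infty=n\}$, and put
\[
\theta_n(u)=\mu^{\beta(u),u}_{\Lambda_{2n}}(0\leftrightarrow\partial\Lambda_n),\qquad\theta_0=1,\qquad\Sigma_n=\sum_{l<n}\theta_l.
\]
Take $f=\mathbf{1}\{0\leftrightarrow\partial\Lambda_n\}$. For each $1\leq k\leq n$, we can determine $f$ by exploring the open clusters of $\partial\Lambda_k$ in $\Lambda_n$, revealing both endpoints of an edge before the edge itself. A variable is revealed only if some site $j\in\Lambda_n$ within distance $1$ of it is connected to $\partial\Lambda_k$. By monotonicity in the volume, this has probability at most $\theta_l$, where $l$ is the integer part of $\big|k-|j|_\infty\big|/2$. For fixed $j$ each $l$ arises from at most four values of $k$. So the average of $\delta_v$ over $k$ is at most $C\Sigma_n/n$, and Lemmas \ref{lem:inf} and \ref{lem:osss} give
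\[
\theta_n(1-\theta_n)\leq C\,\frac{\Sigma_n}n\,D(f).
\]
All edges at the origin are closed with probability at least $e^{-4d\beta(u)}$, so $1-\theta_n\geq c$. With \eqref{path} we obtain $\theta_n'\geq c\,n\theta_n/\Sigma_n$.

Lemma 3.1 of \cite{DumRaoTas19} states the following. Suppose that $f_n:[0,\lambda]\to[0,M]$ are increasing and differentiable, converge pointwise, and satisfy $f_n'\geq nf_n/\sum_{l<n}f_l$. Then there is $u_1\in[0,\lambda]$ such that $f_n(u)$ decays exponentially for $u<u_1$, and $\lim_nf_n(u)\geq u-u_1$ for $u>u_1$. We apply this to $f_n=\theta_n/c$, which decreases in $n$.

If $u_1>0$, then $\mu^{\beta(0),0}_{\Lambda_{2n}}(\sin x_0)\leq\theta_n(0)$ decays exponentially. This is impossible because $\beta(0)>\beta_c$. So $u_1=0$ and $\theta:=\lim_n\theta_n(\lambda)>0$. By monotonicity in the volume, $\mu^{\beta,\lambda}_\Lambda(i\leftrightarrow\Lambda^c)\geq\theta$ for all $\Lambda\ni i$. By association, $\mu^{\beta,\lambda}_\Lambda(\sin x_i)\geq\theta\,\mu^{\beta,\lambda}_\Lambda(a_i)\geq c\,\theta$.
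\eop

We now return to the conditioned model. Let $\Lambda$ have even side, and tile it by \textbf{dimers}, that is, by disjoint pairs of neighbours. Let $\mathcal{Y}$ be the set of configurations $y$ which equal $(0,\pi)$ or $(\pi,0)$ on each dimer. Let $\bar\mu$ be the mixture of the measures $\langle\cdot\rangle^+_{\Lambda,y}$, $y\in\mathcal{Y}$, with weights proportional to their partition functions.

\begin{propo}\label{prop:average}
There are $T<\infty$ and $\kappa\in(0,1]$ such that for $t\geq T$, $\beta\geq\beta_c/2$ and $i\in\Lambda$,
\[
\bar\mu(\sin x_i)\geq\mu_\Lambda^{\beta,\kappa q^2}(\sin x_i).
\]
\end{propo}
\pf
Write $p_t(\theta)=E(\cos\theta)\big(1+r(\cos\theta)\big)$, with $E$ even and $r$ odd. From the Fourier series \eqref{kernel}, uniformly in $b\in[0,1]$,
\begin{equation}\label{expand}
E(b)=1+O(q^4),\qquad E'(b)=O(q^4b),\qquad r'(b)=2q\big(1+O(q^4)\big).
\end{equation}
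The sum over $\mathcal{Y}$ factorizes. Thus $\bar\mu$ is $\mu^{\beta,0}_\Lambda$ reweighted, for each dimer $ij$, by
\[
E(b_i)E(b_j)(1-\tau_i\tau_jr_{ij})=E(b_i)E(b_j)\sqrt{1-r_{ij}^2}\;e^{-\tau_i\tau_j\,\mathrm{artanh}\,r_{ij}},
\]
where $r_{ij}=r(b_i)r(b_j)$. The law of $\sigma$ given $a$ is unchanged. It therefore suffices to compare the expectations of increasing functions $f$ of $a$, since $a_i\langle\sigma_i\rangle_a$ is such a function.

Let $\mu_{\gamma,\lambda}$ be the measure \eqref{aniso} with $\alpha=\beta$, with $K_{ij}=\beta-\gamma$ on dimers, and with $K_{ij}=\beta$ on all other edges. We first claim that, for a suitable $C_2$ and small $q$,
\begin{equation}\label{stepA}
\bar\mu(f)\geq\mu_{3q^2,-C_2q^4}(f).
\end{equation}
Under $\bar\mu$, the coupling of $\tau$ on a dimer is $\bar J_{ij}=\beta b_ib_j-\mathrm{artanh}\,r_{ij}$. In the other model it is $J_{ij}=(\beta-3q^2)b_ib_j$. By \eqref{expand}, the derivative of $\mathrm{artanh}\,r_{ij}$ in $b_i$ lies between $3q^2b_j$ and $5q^2b_j$. So $0\leq\partial_{b_i}\bar J_{ij}\leq\partial_{b_i}J_{ij}$, and hence $0\leq\bar J_{ij}\leq J_{ij}$. By Griffiths' inequality, the ratio $Z^\tau_{\bar J}/Z^\tau_J$ of the two partition functions decreases in each $b_i$. The density of the first law of $a$ with respect to the second is proportional to
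\[
\frac{Z^\tau_{\bar J}}{Z^\tau_J}\ \prod_{i\in\Lambda}E(b_i)e^{-C_2q^4b_i^2}\prod_{\text{dimers }ij}\sqrt{1-r_{ij}^2}.
\]
For large $C_2$ every factor decreases in $b$, that is, increases in $a$. Now \eqref{stepA} follows from Lemma \ref{lem:mono}.

\medskip

Next we trade $\gamma$ for $\lambda$. We claim that there is $\kappa\in(0,1]$ such that, for $0\leq\gamma\leq\beta/2$ and $|\lambda|\leq1$,
\begin{equation}\label{stepB}
\partial_\gamma\mu_{\gamma,\lambda}(f)\geq\kappa\,\partial_\lambda\mu_{\gamma,\lambda}(f).
\end{equation}
The left side is the sum over dimers $ij$ of $\Cov(f,-b_iG)$, where $G=b_j\langle\tau_i\tau_j\rangle_a$ decreases in $a$. Let $g(b)$ be the mean of $G$ given $b_i=b$. By Lemma \ref{lem:mono}, $g$ is increasing, and conditioning on $b_i$ gives
\[
\Cov(f,-b_iG)\geq\Cov\big(f,-b_ig(b_i)\big).
\]
By the same lemma, $g(b)$ can only decrease if we also condition on $b_k=0$ for all $k\neq i,j$. In that case, given all other spins, $x_j$ has density proportional to
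\[
\exp(H_1\cos x_j+H_2\sin x_j+\lambda\sin^2x_j),
\]
with $H_1=(\beta-\gamma)\tau_ib$ and $|H|\leq2d\beta$. The mean of $\tau_i\cos x_j$ equals that of the nonnegative variable $b_j\tanh(|H_1|b_j)$. So dropping $\lambda$ changes it by a factor at most $e$. For $\lambda=0$ it is given in terms of Bessel functions by
\[
|H_1|\,\frac{I_1(|H|)}{|H|\,I_0(|H|)}\geq\frac{c\,\beta b}{1+2d\beta}.
\]
Hence $g(b)\geq4\kappa b$, with $\kappa$ independent of $\beta\geq\beta_c/2$. For $b'<b$ we then have
\[
bg(b)-b'g(b')\geq(b-b')g(b)\geq2\kappa(b^2-b'^2).
\]
So $bg(b)-2\kappa b^2$ is increasing, and $\Cov(f,-b_iG)\geq2\kappa\,\Cov(f,a_i^2)$. We average this with the same bound for $j$ and sum over the dimers. This gives \eqref{stepB}.

Integrating \eqref{stepB} along the line $\lambda+\kappa\gamma=\mathrm{const}$, we find for small $q$
\[
\mu_{3q^2,-C_2q^4}(f)\geq\mu_{0,\,3\kappa q^2-C_2q^4}(f)\geq\mu_{0,\,\kappa q^2}(f).
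\]
Together with \eqref{stepA} this proves the proposition.
\eop

We can now finish the proof of the theorem. Put $c_0=c_1\kappa$, and let $t\geq T$ and $\beta\geq\beta_c-c_0e^{-t}$. Since $q^2=e^{-t}$, the two propositions give $m>0$ such that $\bar\mu(\sigma_i)\geq\bar\mu(\sin x_i)\geq m$ for all even cubes $\Lambda$ and all $i\in\Lambda$. As $\bar\mu$ is a mixture, each such $\Lambda$ has a configuration $y\in\mathcal{Y}$ with
\[
\Big\langle\frac1{|\Lambda|}\sum_{i\in\Lambda}\sigma_i\Big\rangle^+_{\Lambda,y}\geq m.
\]
By Proposition \ref{prop:order}, $\nu^t$ is not Gibbs.
\eop

\subsection{Low temperatures and the transition time}

\begin{Theorem}\label{thm:low}
For every $\e>0$ there is $\beta_0(d,\e)$ such that, for $\beta\geq\beta_0$, the measure $\nu^t$ is not Gibbs for any $t\geq(1+\e)/(4d\beta)$.
\end{Theorem}
\pf
By Theorem \ref{thm:loss} we may assume $t\leq T$. Here we use the conditioning of \cite{vEntRus09}, namely $y_i=0$ on even sites and $y_i=\pi$ on odd sites. We work on a torus whose side $N$ is a multiple of $2\ell$. It is covered by blocks, the translates of $\{0,\dots,\ell\}^d$ by multiples of $\ell$.

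The conditioned measure is reflection positive with respect to planes through sites. For an event $\mathcal{A}$ in a block, let $\|\mathcal{A}\|$ be the probability that its reflected copies occur in all blocks, raised to the power $(\ell/N)^d$. The chessboard estimate says that the copies occur in $k$ given blocks with probability at most $\|\mathcal{A}\|^k$, and $\|\cdot\|$ is subadditive \cite{Bis09}.

Call a block \textbf{good} if $\sin x_i$ is positive at all its sites or negative at all its sites. Let $\mathcal{B}$ be the complementary event. If $\|\mathcal{B}\|$ is below a constant depending only on $d$, the Peierls argument shows that any two given blocks are joined by a path of good blocks with probability at least $3/4$. Neighbouring blocks share sites, so then $\langle\sigma_i\sigma_j\rangle\geq1/2$ for all $i,j$ and $N$, and Proposition \ref{prop:order} applies. It remains to make $\|\mathcal{B}\|$ small. We do this in two ranges of $t$, separated by $S/\beta$ with $S$ a large constant.

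\medskip

\emph{The range $S/\beta\leq t\leq T$.} Let $\bar V(\theta)=\frac12(V(\theta)+V(\theta-\pi))$. There are constants $c_T,C_T>0$ such that for $t\leq T$
\[
\|V'\|_\infty\leq C_T/t,\qquad\bar V(0)-\bar V(\pi/2)\geq c_T/t.
\]
The first bound follows from \eqref{kernel}. The difference in the second is positive by \eqref{jacobi}, and is asymptotic to $\pi^2/8t$ as $t\to0$. Put $\delta=\min(1,c_T/4C_T)$. Let $\mathcal{B}_1$ be the event that two neighbouring angles in the block differ by more than $\delta/(d\ell)$, and let $\mathcal{B}_2=\mathcal{B}\setminus\mathcal{B}_1$.

On $\mathcal{B}_2$ the angles of the block lie in an arc of length $\delta$ which contains $0$ or $\pi$. If this happens in every block, then all angles on the torus are within $\delta$ of $0$, or all are within $\delta$ of $\pi$. Rotating all spins by $\pi/2$ leaves the rotor energy unchanged and lowers $\sum_iV(x_i-y_i)$ by at least $N^d(c_T-2\delta C_T)/t$. Therefore
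\[
\|\mathcal{B}_2\|\leq\exp(-\ell^dc_T/2T),
\]
and we fix $\ell$ so large that this is small.

The event $\mathcal{B}_1$ is a union over the edges of the block. The reflected copies of one edge make up at least $2^{1-d}(N/\ell)^d$ distinct edges. We bound the partition function from below by confining all angles to an arc of length $\beta^{-1/2}$. Since $V$ oscillates by at most $\pi C_T\beta/S$, this gives
\[
\|\mathcal{B}_1\|\leq d(\ell+1)^d\exp\big(-c\beta+\ell^d(C\log\beta+\pi C_T\beta/S)\big),
\]
with $c=c(d,\ell,\delta)>0$. We fix $S$ so large that the right side tends to $0$ as $\beta\to\infty$.

\medskip

\emph{The range $t=s/\beta$ with $(1+\e)/4d\leq s\leq S$.} Now take $\ell=1$, and let $|\theta|$ denote the distance from $\theta$ to $2\pi\Z$. By \eqref{kernel}, up to an additive constant $V(\theta)=|\theta|^2/2t+O(1)$. So the energy is a sum over edges of $\beta\phi_s(u,v)+O(1)$, where $u$ and $v$ are the angles at the even and the odd endpoint, and
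\[
\phi_s(u,v)=1-\cos(u-v)+\frac{|u|^2+|v-\pi|^2}{4ds}.
\]
Write $|u-v|=\pi-2z$, with $z\in[0,\pi/2]$. By the triangle inequality $|u|+|v-\pi|\geq2z$. Hence
\[
\phi_s(u,v)\geq1+\cos2z+\frac{z^2}{2ds},
\]
with equality exactly for $(u,v)=\pm(z,\pi-z)$. The right side has second derivative $1/(ds)-4<0$ at the critical point $z=0$. So every minimizer of $\phi_s$ has $z>0$, and thus $\sin u\sin v>0$. By compactness there is $c=c(d,\e,S)>0$ such that $\phi_s\geq\min\phi_s+c$ whenever $\sin u\sin v\leq0$.

A block which is not good contains such an edge. We bound the partition function from below by keeping every angle within $1/\beta$ of a minimizing two-periodic configuration. This yields
\[
\|\mathcal{B}\|\leq C\beta\exp(-2^{1-d}c\beta),
\]
which tends to $0$ as $\beta\to\infty$.
\eop

\section{Comments and possible generalizations}

Theorems \ref{thm:large} and \ref{thm:loss} decide the large-time question at every temperature, the critical one included. For $\beta_c-c_0e^{-T}<\beta<\beta_c$ they show, together with Theorem \ref{thm:small}, that there are at least two transitions. The measure is Gibbs for small $t$, non-Gibbs for
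\[
T\leq t\leq\log\frac{c_0}{\beta_c-\beta},
\]
and Gibbs again for large $t$. In particular the recovery time diverges as $\beta\uparrow\beta_c$. In this regime the initial measure has exponentially decaying correlations. The hidden phase transition occurs because the conditioning creates an anisotropy, which raises the critical temperature.

At low temperatures, Theorems \ref{thm:small} and \ref{thm:low} cover all times outside a window of relative width $o(1)$ at $1/(4d\beta)$. At intermediate temperatures the times between $1/(4d\beta)$ and $T$ remain undecided. We do not know whether the non-Gibbsian times always form an interval.

Translation invariance of $\nu$ is needed in Proposition \ref{prop:order}, where it provides the same modulus of continuity at all sites. In two dimensions it singles out a unique measure \cite{BriFonLan77}.

The averaging argument does not use reflection positivity. It does use the independence of the Brownian motions and the monotonicity of Lemma \ref{lem:mono}. We have not treated interacting dynamics or spins with three or more components.

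\begin{thebibliography}{vEntKueOpoRus10}

\bibitem[AizGri91]{AizGri91}
M. Aizenman, G. Grimmett,
\textit{Strict monotonicity for critical points in percolation and ferromagnetic models},
J. Stat. Phys. 63, 817--835, 1991.

\bibitem[vdBer93]{vdBer93}
J. van den Berg,
\textit{A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet},
Comm. Math. Phys. 152, 161--166, 1993.

\bibitem[Bis09]{Bis09}
M. Biskup,
\textit{Reflection positivity and phase transitions in lattice spin models},
Lecture Notes in Math. 1970, 1--86, Springer, 2009.

\bibitem[BriFonLan77]{BriFonLan77}
J. Bricmont, J.R. Fontaine, L.J. Landau,
\textit{On the uniqueness of the equilibrium state for plane rotators},
Comm. Math. Phys. 56, 1977.

\bibitem[Cha98]{Cha98}
L. Chayes,
\textit{Discontinuity of the spin-wave stiffness in the two-dimensional XY model},
Comm. Math. Phys. 197, 623--640, 1998.

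\bibitem[CraRus21]{CraRus21}
N. Crawford, W.M. Ruszel,
\textit{Random field induced order in two dimensions},
arXiv preprint, 2021.

\bibitem[DAlLam26]{DAlLam26}
L. D'Alimonte, P. Lammers,
\textit{Free energy analyticity of the disordered XY model and Debye screening in the 2D Coulomb gas},
arXiv:2603.28734, 2026.

\bibitem[DumRaoTas19]{DumRaoTas19}
H. Duminil-Copin, A. Raoufi, V. Tassion,
\textit{Sharp phase transition for the random-cluster and Potts models via decision trees},
Ann. of Math. 189, 75--99, 2019.

\bibitem[vEngLis23]{vEngLis23}
D. van Engelenburg, M. Lis,
\textit{An elementary proof of phase transition in the planar XY model},
Comm. Math. Phys. 399, 85--104, 2023.

\bibitem[vEntFerHolRed02]{vEntFerHolRed02}
A.C.D. van Enter, R. Fern\'andez, F. den Hollander, F. Redig,
\textit{Possible loss and recovery of Gibbsianness during the stochastic evolution of Gibbs measures},
Comm. Math. Phys. 226, 101--130, 2002.

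\bibitem[vEntKueOpoRus10]{vEntKueOpoRus10}
A.C.D. van Enter, C. K\"ulske, A.A. Opoku, W.M. Ruszel,
\textit{Gibbs-non-Gibbs properties for n-vector lattice and mean-field models},
Braz. J. Probab. Stat. 24, 2010; arXiv:0812.1751.

\bibitem[vEntRedVer08]{vEntRedVer08}
A.C.D. van Enter, F. Redig, E. Verbitskiy,
\textit{Gibbsian and non-Gibbsian states at Eurandom},
arXiv:0804.4060, 2008.

\bibitem[vEntRus08]{vEntRus08}
A.C.D. van Enter, W.M. Ruszel,
\textit{Loss and recovery of Gibbsianness for XY models in external fields},
J. Math. Phys. 49, 2008; arXiv:0808.4092.

\bibitem[vEntRus09]{vEntRus09}
A.C.D. van Enter, W.M. Ruszel,
\textit{Gibbsianness versus non-Gibbsianness of time-evolved planar rotor models},
Stoch. Proc. Appl. 119, 2009; arXiv:0711.3621.

\bibitem[FroSpe81]{FroSpe81}
J. Fr\"ohlich, T. Spencer,
\textit{The Kosterlitz-Thouless transition in two-dimensional abelian spin systems and the Coulomb gas},
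Comm. Math. Phys. 81, 527--602, 1981.

\bibitem[Geo88]{Geo88}
H.-O. Georgii,
\textit{Gibbs measures and phase transitions},
de Gruyter, Berlin, 1988.

\bibitem[Gin70]{Gin70}
J. Ginibre,
\textit{General formulation of Griffiths' inequalities},
Comm. Math. Phys. 16, 310--328, 1970.

\bibitem[HaeSahSri11]{HaeSahSri11}
B. Haeupler, B. Saha, A. Srinivasan,
\textit{New constructive aspects of the Lov\'asz local lemma},
J. ACM 58, 2011.

\bibitem[Koz74]{Koz74}
O.K. Kozlov,
\textit{Gibbs description of a system of random variables},
Probl. Info. Trans. 10, 258--265, 1974.

\bibitem[KueOpo08]{KueOpo08}
C. K\"ulske, A.A. Opoku,
\textit{The posterior metric and the goodness of Gibbsianness for transforms of Gibbs measures},
Electron. J. Probab. 13, 1307--1344, 2008.

\bibitem[KueRed06]{KueRed06}
C. K\"ulske, F. Redig,
\textit{Loss without recovery of Gibbsianness during diffusion of continuous spins},
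Prob. Th. Rel. Fields 135, 428--456, 2006.

\bibitem[KunPfiVui76]{KunPfiVui76}
H. Kunz, C.-E. Pfister, P.-A. Vuillermot,
\textit{Inequalities for some classical spin vector models},
J. Phys. A 9, 1673--1683, 1976.

\bibitem[PanVei26]{PanVei26}
C. Panagiotis, W. Veitch,
\textit{Subcritical sharpness for real-valued spin models},
arXiv:2605.31344, 2026.

\end{thebibliography}
\end{document}
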